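\documentclass[a4paper, abstract, 12pt]{scrartcl}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pt}{\partial}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{\LARGE A short proof of the instability of borderline solitary waves
for a generalized derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the degenerate solitary waves of the
generalized derivative nonlinear Schr\"odinger equation are orbitally unstable.
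The Lyapunov functional is the maximum of one linear functional over the symmetry
group, and no modulation theory is needed.
\end{abstract}

\section{Introduction} \label{sec:in}

This paper is concerned with the equation
\begin{equation} \label{gDNLS}
i\pt_tu+\pt_x^2u+i|u|^{2\sigma}\pt_xu=0,\quad (t,x)\in\R\times\R,
\end{equation}
for a complex-valued function $u$, with $\sigma\ge1$.
To each $\omega=(\omega_0,\omega_1)$ in
$\Omega=\{\omega\in\R^2\mid\omega_1^2<4\omega_0\}$
corresponds a solitary wave $e^{i\omega_0t}\phi_\omega(x-\omega_1t)$, where
$\phi_\omega=\vp_\omega e^{i\theta_\omega}$ and
\begin{align*}
\vp_\omega(x)^{2\sigma}
&=\frac{(\sigma+1)(4\omega_0-\omega_1^2)}
{2\sqrt{\omega_0}\cosh(\sigma\sqrt{4\omega_0-\omega_1^2}\,x)-\omega_1},
\qquad \vp_\omega>0,\\
\theta_\omega(x)
&=\frac{\omega_1}2x-\frac1{2\sigma+2}\int_{-\infty}^x\vp_\omega(y)^{2\sigma}\,dy.
\end{align*}
These formulas show that $\omega\mapsto\phi_\omega$ is smooth from $\Omega$ into
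every $H^m(\R)$. The profile satisfies
\begin{equation} \label{SP}
-\phi_{xx}+\omega_0\phi+i(\omega_1-|\phi|^{2\sigma})\phi_x=0.
\end{equation}

All function spaces are taken over the reals. We write
$(v,w)=\Re\int_\R v\ol w\,dx$, and $\langle\cdot,\cdot\rangle$ for the
corresponding pairing of $H^{-1}(\R)$ with $H^1(\R)$.
By Hayashi and Ozawa \cite{HO16}, equation \eqref{gDNLS} is locally well-posed in
$H^1(\R)$. Its solutions are continuous in $H^1$, hence $C^1$ in $H^{-1}$, and
they conserve
\begin{gather*}
E(u)=\frac12\|u_x\|_{L^2}^2-\frac1{2\sigma+2}(iu_x,|u|^{2\sigma}u),\\
Q_0(u)=\frac12\|u\|_{L^2}^2,\qquad Q_1(u)=\frac12(iu_x,u).
\end{gather*}
With $S_\omega=E+\omega_0Q_0+\omega_1Q_1$, equations \eqref{gDNLS} and \eqref{SP}
read $i\pt_tu=E'(u)$ and $S_\omega'(\phi)=0$. For $s\in\R^2$ and $\ve>0$ we put
\[
T(s)v=e^{is_0}v(\cdot-s_1),\qquad
U_\ve(\phi_\omega)
=\{u\in H^1(\R)\mid\inf_{s\in\R^2}\|u-T(s)\phi_\omega\|_{H^1}<\ve\}.
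\]

\begin{definition}
We call $T(\omega t)\phi_\omega$ \emph{stable} if, given $\ve>0$, every solution
of \eqref{gDNLS} that starts sufficiently close to $\phi_\omega$ in $H^1(\R)$
exists and lies in $U_\ve(\phi_\omega)$ for all $t\ge0$.
We call it \emph{unstable} if it is not stable.
\end{definition}

When $\sigma=1$ all these waves are stable, by Guo and Wu \cite{GW95} and Colin
and Ohta \cite{CO06}. Liu, Simpson and Sulem \cite{LSS13} treated $\sigma>1$ with
the theory of Grillakis, Shatah and Strauss \cite{GSS1,GSS2}.
They found instability for $\sigma\ge2$. For $1<\sigma<2$ they found a transition
from stability to instability at $\omega_1=2z_0\sqrt{\omega_0}$, where $z_0$ is
the zero in $(-1,1)$, unique according to their numerics, of
\begin{align*}
F_\sigma(z)
&=(\sigma-1)^2\left[\int_0^\infty(\cosh y-z)^{-1/\sigma}\,dy\right]^2\\
&\qquad-\left[\int_0^\infty(\cosh y-z)^{-1/\sigma-1}(z\cosh y-1)\,dy\right]^2.
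\end{align*}
At the transition the Hessian of $d(\omega)=S_\omega(\phi_\omega)$ is singular,
and the general theory gives no answer.
Building on the work of Ohta \cite{Ohta11} and Maeda \cite{Maeda12} on
one-parameter families (see also \cite{CP03}), Fukaya \cite[Theorem~1]{Fukaya}
proved instability in this case for $3/2\le\sigma<2$.
Guo, Ning and Wu \cite{GNW} and Miao, Tang and Xu \cite{MTX} then reached all
$1<\sigma<2$ by means of virial identities.
Each of these three proofs constructs three or four modulation parameters by the
implicit function theorem, controls the remainder by a coercivity estimate, and
relies on an explicit evaluation of third derivatives of $d$.

Our purpose is to prove the result, in the whole range, without these steps.

\begin{theorem} \label{mt}
Assume that $1<\sigma<2$, that $z_0\in(-1,1)$ is a zero of $F_\sigma$, and that
$\omega\in\Omega$ satisfies $\omega_1=2z_0\sqrt{\omega_0}$.
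Then $T(\omega t)\phi_\omega$ is unstable.
More precisely, there are $\ve_0,C>0$ with the following property.
If $a>1$ and the solution with $u(0)=a\phi_\omega$ exists and stays in
$U_{\ve_0}(\phi_\omega)$ on $[0,t_*]$, then $t_*\le C/(a-1)$.
\end{theorem}

\begin{remark} \label{reg}
The function $z\mapsto|z|^{2\sigma}$ is $C^2$ on $\mathbb C\simeq\R^2$, and
$H^1(\R)\subset L^\infty(\R)$. Hence $E'(u)=-u_{xx}-i|u|^{2\sigma}u_x$ is a $C^2$
map from $H^1(\R)$ to $H^{-1}(\R)$ for every $\sigma\ge1$.
Thus, in spite of \cite[Remark~1]{Fukaya}, the value $\sigma=3/2$ is not a
threshold for regularity.
\end{remark}

The proof uses the functional
\[
A(u)=\sup_{s\in\R^2}(T(s)u,K\phi_\omega+i\psi),
\]
where $\psi$ is the degenerate direction and $K$ is a large constant.
A supremum can be estimated from below with $s$ frozen, so we never need the
maximizer to be unique or regular in time.
The growth of $A$ follows from one second-order inequality, whose sign is found by
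testing on the solitary waves themselves.
The third derivatives of $d$ are replaced by the first-order identity
\eqref{ode} below.

Several ingredients come from earlier work.
Pairing the solution with $i\psi$ goes back to \cite{GSS1}, and was adapted to
degenerate cases in \cite{Ohta11,Maeda12,Fukaya}.
The idea of changing a conserved quantity to first order, and letting this change
drive a monotonicity formula, appears in \cite{MM01,Wu,GNW,FH}.
The sum of squares \eqref{sq} and its use with Sturm's theorem are due to
\cite{GW95,LSS13}.
The relation \eqref{deg}, the null direction of $d''$ and the first formula in
\eqref{Lg} can be found in \cite{GNW}.
We prove all that we use, apart from the Cauchy theory and textbook facts.

Section~\ref{sec:sc} states and verifies the two properties of $\phi_\omega$ on
which the argument rests. Section~\ref{sec:prf} derives Theorem~\ref{mt} from
them. Appendix~\ref{sec:cal} contains the computation that uses $F_\sigma(z_0)=0$.

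\section{Sufficient condition for instability} \label{sec:sc}

Let $B_0v=v$ and $B_1v=iv_x$, so that $Q_j'(v)=B_jv$ and
$\pt_{s_j}T(s)v=iB_jT(s)v$.
For $\xi\in\R^2$ we set $B_\xi=\xi_0B_0+\xi_1B_1$ and $Q_\xi=\xi_0Q_0+\xi_1Q_1$.
When $\omega$ is fixed we drop it from $\phi_\omega$, $\vp_\omega$,
$\theta_\omega$ and $S_\omega$.
The symmetric operator $L=S''(\phi)$ is given by
\begin{equation} \label{L}
Lv=Hv-i|\phi|^{2\sigma}v_x-2\sigma i|\phi|^{2\sigma-2}\Re(\ol\phi v)\phi_x,
\qquad H=-\pt_x^2+i\omega_1\pt_x+\omega_0.
\end{equation}
Since $\omega_1^2<4\omega_0$, the form $\langle Hv,v\rangle$ is equivalent to
$\|v\|_{H^1}^2$.
Differentiating $S_\omega'(T(s)\phi_\omega)=0$ in $s_j$ and in $\omega_j$ gives
\begin{equation} \label{ker}
L(iB_j\phi)=0,\qquad L\pt_{\omega_j}\phi_\omega=-B_j\phi,\qquad j=0,1.
\end{equation}
Multiplying \eqref{SP} by $\ol{\phi_x}$, taking the real part and integrating gives
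\begin{equation} \label{fi}
|\phi_x|^2=\omega_0|\phi|^2.
\end{equation}

The aim of this section is the next proposition.

\begin{proposition} \label{cond}
Under the assumptions of Theorem~\ref{mt}, there is a smooth curve
$\omega(\lambda)$ in $\Omega$ with $\omega(0)=\omega$ such that
$\xi=\omega'(0)$ and $\psi=\pt_\lambda\phi_{\omega(\lambda)}|_{\lambda=0}$
satisfy the following.
\begin{enumerate}
\item
$L\psi=-B_\xi\phi$, $(B_0\phi,\psi)=(B_1\phi,\psi)=0$, $Q_\xi(\phi)>0$, and for
some $\nu>0$,
\[
Q_\xi(\phi_{\omega(\lambda)})=Q_\xi(\phi)-\nu\lambda^2+o(\lambda^2)
\quad\text{as }\lambda\to0.
\]
\item
If $w\in H^1(\R)$ and $(B_\xi\phi,w)=0$, then $\langle Lw,w\rangle\ge0$.
Equality holds only if $w=\mu\psi+iB_\tau\phi$ for some $\mu\in\R$ and
$\tau\in\R^2$.
\end{enumerate}
\end{proposition}

Part (i) comes from the following lemma, which is proved in
Appendix~\ref{sec:cal}.

\begin{lemma} \label{fold}
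Under the assumptions of Theorem~\ref{mt}, there is a smooth curve
$\omega(\lambda)$ in $\Omega$ with $\omega(0)=\omega$ such that
$\xi=\omega'(0)$ and $q_j(\lambda)=Q_j(\phi_{\omega(\lambda)})$ satisfy
\[
q_0'(0)=q_1'(0)=0,\qquad Q_\xi(\phi)>0,\qquad \xi_0q_0''(0)+\xi_1q_1''(0)<0.
\]
\end{lemma}

For part (ii) we need to know that $L$ is nonnegative on some hyperplane.

\begin{lemma} \label{hyp}
For every $\omega\in\Omega$ there is a linear functional $\ell$ on $H^1(\R)$ such
that $\ell(v)=0$ implies $\langle Lv,v\rangle\ge0$, with equality only if
$v=iB_\tau\phi$ for some $\tau\in\R^2$.
\end{lemma}

\begin{proof}
Put
\[
b(r)=\frac{\omega_1}2-\frac{r^{2\sigma}}{2\sigma+2},\qquad
W(r)=\frac{r^2}2(\omega_0-b(r)^2).
\]
Then $\theta_x=b(\vp)$, and in polar coordinates
\[
S(re^{i\vartheta})
=\int_\R\Big\{\frac12r_x^2+W(r)+\frac12r^2(\vartheta_x-b(r))^2\Big\}\,dx.
\]
For real $f,g\in C_c^\infty(\R)$ take $r=\vp+\lambda f$ and
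$\vartheta=\theta+\lambda g/\vp$. This is a smooth curve through $\phi$ with
tangent $v=e^{i\theta}(f+ig)$.
Since $S'(\phi)=0$, the first derivative of $S$ at $\lambda=0$ gives
$\vp_{xx}=W'(\vp)$, and the second gives
\begin{equation} \label{sq}
\langle Lv,v\rangle
=\langle Mf,f\rangle+\big\|\vp\{(g/\vp)_x-b'(\vp)f\}\big\|_{L^2}^2,
\qquad M=-\pt_x^2+W''(\vp).
\end{equation}
The functions $\theta_x$, $\vp_x/\vp$, $\vp b'(\vp)$ and $W''(\vp)$ are bounded,
so \eqref{sq} extends by density to all $v\in H^1(\R)$.

The potential $W''(\vp)$ tends to $\omega_0-\omega_1^2/4>0$ at infinity.
By Sturm's oscillation theorem (see \cite[Chapter~2]{BS}), the spectrum of $M$
below this limit consists of simple eigenvalues, and the $n$th eigenfunction has
exactly $n-1$ zeros.
Now $M\vp_x=0$ and $\vp_x$ has exactly one zero, so $0$ is the second eigenvalue.
Let $f_0$ be the first eigenfunction and define $\ell(v)=(f,f_0)$.
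If $\ell(v)=0$, both terms in \eqref{sq} are nonnegative.
If both vanish, then $f=c_1\vp_x$ and $g=(c_1b(\vp)+c_0)\vp$ for some
$c_0,c_1\in\R$. This means that $v=c_1\phi_x+c_0i\phi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cond}]
Take the curve of Lemma~\ref{fold}. Since $q_j'(0)=(B_j\phi,\psi)$, part (i)
follows from that lemma and \eqref{ker}.

By (i) we have $\langle L\psi,\psi\rangle=0$ and $L\psi\ne0$.
Hence $\ell(\psi)\ne0$, because otherwise Lemma~\ref{hyp} and \eqref{ker} would
give $L\psi=0$.
Given $w$ with $(B_\xi\phi,w)=0$, choose $\mu$ so that $v=w-\mu\psi$ satisfies
$\ell(v)=0$. As $\langle L\psi,w\rangle=\langle L\psi,\psi\rangle=0$, we have
$\langle Lw,w\rangle=\langle Lv,v\rangle$. Lemma~\ref{hyp} now yields (ii).
\end{proof}

\section{Proof of Theorem \ref{mt}} \label{sec:prf}

From now on $\omega$ is as in Theorem~\ref{mt}, and $\omega(\lambda)$, $\xi$,
$\psi$, $\nu$ are as in Proposition~\ref{cond}.
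With a constant $K>0$ to be fixed in the next lemma, define
\[
\chi=K\phi+i\psi,\qquad A(u)=\sup_{s\in\R^2}(T(s)u,\chi).
\]
The functional $A$ is invariant under $T$ and Lipschitz continuous on $L^2(\R)$,
and $|A(u)|\le\|u\|_{L^2}\|\chi\|_{L^2}$.

\begin{lemma} \label{max}
If $K$ is large enough, then
\begin{equation} \label{peak}
(T(s)\phi,\chi)\le(\phi,\chi)-\min\{|s|^2,1\},\qquad s\in[-\pi,\pi]\times\R.
\end{equation}
Fix such a $K$. For every $r>0$ there is $\ve>0$ such that, for each
$u\in U_\ve(\phi)$, the supremum $A(u)$ is attained at some $s$ with
$\|T(s)u-\phi\|_{H^1}<r$.
\end{lemma}

\begin{proof}
Let $s\in[-\pi,\pi]\times\R$ and $m(s)=\min\{|s|^2,1\}$.
The smooth bounded function $(T(s)\phi-\phi,i\psi)$ vanishes at $s=0$, and so do
its first derivatives $(B_j\phi,\psi)$. It is therefore at most $Cm(s)$.
On the other hand, for some $c>0$,
\[
(T(s)\phi-\phi,\phi)=-\tfrac12\|T(s)\phi-\phi\|_{L^2}^2\le-c\,m(s).
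\]
Indeed, $i\phi$ and $\phi_x$ are linearly independent, $T(s)\phi\ne\phi$ for
$s\ne0$, and $T(s)\phi\rightharpoonup0$ as $|s_1|\to\infty$.
Thus \eqref{peak} holds with $K=(C+1)/c$.

For the second assertion we may assume $\|u-\phi\|_{H^1}<\ve$, by invariance.
If $(T(s)u,\chi)\ge(u,\chi)$, then \eqref{peak} gives
$m(s)\le2\ve\|\chi\|_{L^2}$.
So for small $\ve$ the supremum is attained at a point with
$|s|^2\le2\ve\|\chi\|_{L^2}$. At this point
$\|T(s)u-\phi\|_{H^1}\le\ve+\|T(s)\phi-\phi\|_{H^1}$, which is less than $r$ if
$\ve$ is small.
\end{proof}

We have $i\chi=Ki\phi-\psi$ and $(B_j\phi,i\phi)=0$. Hence \eqref{ker} and
Proposition~\ref{cond}~(i) give
\begin{equation} \label{chi}
L(i\chi)=B_\xi\phi,\qquad (B_j\phi,i\chi)=0,\quad j=0,1.
\end{equation}
For $u\in H^1(\R)$ let
\[
P(u)=\langle S'(u),i\chi\rangle,\qquad q(u)=Q_\xi(u)-Q_\xi(\phi).
\]
The next lemma is the main step.

\begin{lemma} \label{key}
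There is $r>0$ such that $P(u)\ge q(u)/2$ whenever $\|u-\phi\|_{H^1}<r$ and
\begin{equation} \label{adm}
(B_0u,i\chi)=(B_1u,i\chi)=0,\qquad S(u)\le S(\phi),\qquad q(u)>0.
\end{equation}
\end{lemma}

\begin{proof}
By Remark~\ref{reg}, $P-q$ is $C^2$ on $H^1(\R)$. It vanishes at $\phi$, and by
\eqref{chi} so does its derivative. Hence there is a continuous quadratic form $G$
on $H^1(\R)$ such that
\begin{equation} \label{G}
(P-q)(\phi+v)=G(v)+o(\|v\|_{H^1}^2).
\end{equation}
Suppose the lemma is false. Then there are $u_n=\phi+\lambda_nw_n$, with
$0<\lambda_n\to0$ and $\|w_n\|_{H^1}=1$, which satisfy \eqref{adm} and
\begin{equation} \label{bad}
(P-q)(u_n)<-q(u_n)/2<0.
\end{equation}
Passing to a subsequence, we have $w_n\rightharpoonup w$ in $H^1(\R)$.
By \eqref{adm} and \eqref{chi},
\begin{equation} \label{orth}
(B_jw,i\chi)=0,\quad j=0,1.
\end{equation}

First we identify $w$. From \eqref{G} and \eqref{bad} we get
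$q(u_n)=O(\lambda_n^2)$. Since also
$q(u_n)=\lambda_n(B_\xi\phi,w_n)+O(\lambda_n^2)$, it follows that
$(B_\xi\phi,w)=0$.
Put $y_n=w_n-w$. By \eqref{L}, \eqref{fi} and Rellich's theorem,
\[
|\langle(L-H)y_n,y_n\rangle|\le C\|y_n\|_{H^1}\|\vp^{2\sigma}y_n\|_{L^2}\to0.
\]
Therefore
\[
0\ge\frac{2(S(u_n)-S(\phi))}{\lambda_n^2}
=\langle Lw_n,w_n\rangle+o(1)
=\langle Lw,w\rangle+\langle Hy_n,y_n\rangle+o(1).
\]
The two quadratic terms on the right are nonnegative, the first by
Proposition~\ref{cond}~(ii). So $w_n\to w$ in $H^1(\R)$ and
$\langle Lw,w\rangle=0$. Consequently $\|w\|_{H^1}=1$ and
$w=\mu\psi+iB_\tau\phi$ for some $\mu$ and $\tau$.
Moreover $\mu\ne0$. Otherwise $\tau\ne0$, and \eqref{orth} gives
\[
\frac{d^2}{d\lambda^2}(T(\lambda\tau)\phi,\chi)\Big|_{\lambda=0}
=(iB_\tau w,\chi)=-(B_\tau w,i\chi)=0,
\]
which is incompatible with \eqref{peak}.

By \eqref{G}, \eqref{bad} and the strong convergence, $G(w)\le0$.
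We now compute $G(w)$ along the curve of solitary wave profiles
\[
\gamma(\lambda)=T(\lambda\tau)\phi_{\omega(\mu\lambda)}
=\phi+\lambda w+o(\lambda)\quad\text{in }H^1(\R).
\]
Since $\gamma(\lambda)$ is a critical point of $S_{\omega(\mu\lambda)}$, we see
from \eqref{chi} and \eqref{orth} that
\[
P(\gamma(\lambda))
=\sum_{j=0}^1(\omega_j-\omega_j(\mu\lambda))\,(B_j\gamma(\lambda),i\chi)
=O(\lambda)\,o(\lambda).
\]
By Proposition~\ref{cond}~(i),
$q(\gamma(\lambda))=-\nu\mu^2\lambda^2+o(\lambda^2)$.
So \eqref{G} yields $G(w)=\nu\mu^2>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
Take $r$ from Lemma~\ref{key}, and let $\ve_0$ be the corresponding $\ve$ of
Lemma~\ref{max}. Let $a>1$. Using $\langle S'(\phi),\phi\rangle=0$, we find
\begin{gather*}
S(a\phi)=\Big(\frac{a^2}2-\frac{a^{2\sigma+2}}{2\sigma+2}\Big)
\langle H\phi,\phi\rangle\le S(\phi),\\
\delta:=q(a\phi)=(a^2-1)Q_\xi(\phi)>0.
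\end{gather*}
Suppose that the solution with $u(0)=a\phi$ stays in $U_{\ve_0}(\phi)$ on
$[0,t_*]$.

Fix $t\in[0,t_*)$. Choose a maximizer $s$ for $A(u(t))$ as in Lemma~\ref{max},
and put $v=T(s)u(t)$. Maximality gives $(iB_jv,\chi)=0$, that is,
$(B_jv,i\chi)=0$. The conservation laws give $S(v)\le S(\phi)$ and $q(v)=\delta$.
Hence, by Lemma~\ref{key},
\[
\langle E'(v),i\chi\rangle=P(v)\ge\delta/2.
\]
Keeping $s$ fixed and using $\pt_tu=-iE'(u)$, we obtain, as $h\downarrow0$,
\[
A(u(t+h))\ge(T(s)u(t+h),\chi)
=A(u(t))+h\langle E'(v),i\chi\rangle+o(h).
\]
Thus the continuous function $A(u(t))-\delta t/4$ can attain its maximum over
$[0,t_*]$ only at $t_*$. It follows that
\[
\delta t_*/4\le A(u(t_*))-A(u(0))\le2a\|\phi\|_{L^2}\|\chi\|_{L^2},
\]
and so $t_*\le C/(a-1)$.
Since $a\phi\to\phi$ in $H^1(\R)$ as $a\downarrow1$, the solitary wave is unstable.
\end{proof}

\appendix
\section{Proof of Lemma \ref{fold}} \label{sec:cal}

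We begin with an identity that holds for all parameters.

\begin{lemma} \label{char}
Let $\omega\in\Omega$, and let $k$ be either square root of $\omega_0$.
Then for $j=0,1$,
\begin{equation} \label{ode}
(k\pt_{\omega_0}+\pt_{\omega_1})Q_j(\phi_\omega)
=\frac{k^{j-1}}{\sigma(2k+\omega_1)}
\big[Q_1(\phi_\omega)-(\sigma-1)kQ_0(\phi_\omega)\big].
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{L} gives the commutation rules
\begin{align*}
L(iv)&=iLv-2\sigma|\phi|^{2\sigma-2}\phi\,\phi_x\ol v,\\
L(xv)&=xLv-2v_x+i(\omega_1-|\phi|^{2\sigma})v.
\end{align*}
We apply the first to $v=\phi_x-ik\phi$ and the second to $v=\phi_x+ik\phi$.
Both functions lie in $\ker L$ by \eqref{ker}.
Writing $g=k\phi+i\phi_x$ and using \eqref{fi} and \eqref{SP}, we obtain
\begin{equation} \label{Lg}
Lg=-2\sigma k|\phi|^{2\sigma}g,\qquad
L\big(x(\phi_x+ik\phi)\big)=-(2k+\omega_1-|\phi|^{2\sigma})g.
\end{equation}
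Hence the function
\[
\eta=x(\phi_x+ik\phi)+\frac{g}{2\sigma k}
\]
satisfies $L\eta=-(2k+\omega_1)g$. By \eqref{ker},
\[
(2k+\omega_1)(k\pt_{\omega_0}+\pt_{\omega_1})\phi_\omega-\eta\in\ker L,
\]
and $\ker L$ is orthogonal to $B_j\phi=-L\pt_{\omega_j}\phi_\omega$.
So the left side of \eqref{ode} equals $(B_j\phi,\eta)/(2k+\omega_1)$.
Finally, $(\phi,x\phi_x)=-Q_0(\phi)$ and $\|\phi_x\|_{L^2}^2=2k^2Q_0(\phi)$,
so that
\[
(B_j\phi,\eta)=k^j\Big[-Q_0(\phi)+\frac{kQ_0(\phi)+Q_1(\phi)}{\sigma k}\Big],
\quad j=0,1.
\]
This proves \eqref{ode}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fold}]
In the variable $y=\sigma\sqrt{4\omega_0-\omega_1^2}\,x$, the function $\vp^2$ is
a constant multiple of $(\cosh y-z_0)^{-1/\sigma}$, and
\[
\theta_x=\sqrt{\omega_0}\,\frac{z_0\cosh y-1}{\cosh y-z_0}.
\]
Since $Q_0(\phi)=\frac12\int\vp^2\,dx$ and
$Q_1(\phi)=-\frac12\int\theta_x\vp^2\,dx$, the equation $F_\sigma(z_0)=0$ says
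that $Q_1(\phi)^2=(\sigma-1)^2\omega_0Q_0(\phi)^2$.
We may therefore choose a square root $k$ of $\omega_0$ such that
\begin{equation} \label{deg}
Q_1(\phi)=(\sigma-1)kQ_0(\phi).
\end{equation}
For small $|\lambda|$ define
\[
k_\lambda=(1+\lambda)k,\qquad
\omega(\lambda)=(k_\lambda^2,\ \omega_1+2k\lambda).
\]
Then $\omega'(\lambda)=2k(k_\lambda,1)$, so $\xi=(2k^2,2k)$, and \eqref{deg} gives
$Q_\xi(\phi)=2\sigma k^2Q_0(\phi)>0$.
Lemma~\ref{char}, applied at $\omega(\lambda)$ with the root $k_\lambda$, shows
that
\[
q_j'(\lambda)=\frac{2k\,k_\lambda^{j-1}}{\sigma(2k+\omega_1+4k\lambda)}
\big[q_1(\lambda)-(\sigma-1)k_\lambda q_0(\lambda)\big].
\]
The bracket vanishes at $\lambda=0$ by \eqref{deg}, so $q_0'(0)=q_1'(0)=0$.
The derivative of the bracket at $\lambda=0$ is then $-(\sigma-1)kQ_0(\phi)$.
Hence
\[
\xi_0q_0''(0)+\xi_1q_1''(0)
=-\frac{8(\sigma-1)k^3}{\sigma(2k+\omega_1)}\,Q_0(\phi).
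\]
This is negative, because $|\omega_1|<2|k|$ implies that $2k+\omega_1$ has the
sign of $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
F.~A. Berezin and M.~A. Shubin,
\textit{The Schr\"odinger Equation}, Kluwer, Dordrecht, 1991.

\bibitem{CO06}
M. Colin and M. Ohta,
Stability of solitary waves for derivative nonlinear Schr\"odinger equation,
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{23} (2006), 753--764.

\bibitem{CP03}
A. Comech and D. Pelinovsky,
Purely nonlinear instability of standing waves with minimal energy,
Comm. Pure Appl. Math. \textbf{56} (2003), 1565--1607.

\bibitem{Fukaya}
N. Fukaya,
Instability of solitary waves for a generalized derivative nonlinear
Schr\"odinger equation in a borderline case,
Kodai Math. J. \textbf{40} (2017), 450--467.
Statements are quoted from the preprint arXiv:1604.07945.

\bibitem{FH}
N. Fukaya and M. Hayashi,
Instability of degenerate solitons for nonlinear Schr\"odinger equations with
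derivative, arXiv:2102.13014.

\bibitem{GSS1}
M. Grillakis, J. Shatah and W. Strauss,
Stability theory of solitary waves in the presence of symmetry, I,
J. Funct. Anal. \textbf{74} (1987), 160--197.

\bibitem{GSS2}
M. Grillakis, J. Shatah and W. Strauss,
Stability theory of solitary waves in the presence of symmetry, II,
J. Funct. Anal. \textbf{94} (1990), 308--348.

\bibitem{GW95}
B. Guo and Y. Wu,
Orbital stability of solitary waves for the nonlinear derivative Schr\"odinger
equation, J. Differential Equations \textbf{123} (1995), 35--55.

\bibitem{GNW}
Z. Guo, C. Ning and Y. Wu,
Instability of the solitary wave solutions for the generalized derivative
nonlinear Schr\"odinger equation in the critical frequency case,
arXiv:1803.07700.

\bibitem{HO16}
M. Hayashi and T. Ozawa,
Well-posedness for a generalized derivative nonlinear Schr\"odinger equation,
J. Differential Equations \textbf{261} (2016), 5424--5445.

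\bibitem{LSS13}
X. Liu, G. Simpson and C. Sulem,
Stability of solitary waves for a generalized derivative nonlinear Schr\"odinger
equation, J. Nonlinear Sci. \textbf{23} (2013), 557--583.

\bibitem{Maeda12}
M. Maeda,
Stability of bound states of Hamiltonian PDEs in the degenerate cases,
J. Funct. Anal. \textbf{263} (2012), 511--528.

\bibitem{MM01}
Y. Martel and F. Merle,
Instability of solitons for the critical generalized Korteweg--de Vries equation,
Geom. Funct. Anal. \textbf{11} (2001), 74--123.

\bibitem{MTX}
C. Miao, X. Tang and G. Xu,
Instability of the solitary waves for the generalized derivative nonlinear
Schr\"odinger equation in the degenerate case, arXiv:1803.06451.

\bibitem{Ohta11}
M. Ohta,
Instability of bound states for abstract nonlinear Schr\"odinger equations,
J. Funct. Anal. \textbf{261} (2011), 90--110.

\bibitem{Wu}
Y. Wu,
Instability of the standing waves for the nonlinear Klein--Gordon equations in one
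dimension, arXiv:1705.04216.

\end{thebibliography}

\end{document}
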